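# A direct proof of one-bubble stability for the critical Sobolev equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the sharp stability theorem of Ciraolo, Figalli and Maggi for $-\Delta f=f^{(n+2)/(n-2)}$. It uses no concentration-compactness, no classification of solutions, and no linearization at a bubble. Bisecting the mass and truncating reduces the problem to bounded functions. For these, the estimate follows by integrating one identity by parts.

## 1. Introduction

Let $n\ge3$, $q=\frac{2n}{n-2}$ and $p=q-1$. Let $S$ be the best constant in the Sobolev inequality $S\|f\|_{L^q}\le\|\nabla f\|_{L^2}$ on $\dot H^1(\mathbb R^n)$. The *bubbles*, denoted $v_1[z,\lambda]$ in [CFM], are
$$U_{z,\lambda}(x)=(n(n-2))^{\frac{n-2}4}\big(\lambda^{-1}+\lambda|x-z|^2\big)^{-\frac{n-2}2},\qquad z\in\mathbb R^n,\ \lambda>0 .$$

**Theorem.** *Let $0<b<1$, and let $0\le f\in\dot H^1(\mathbb R^n)$ satisfy*
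$$b\,S^n\le\int_{\mathbb R^n}f^q\le(2-b)\,S^n .$$
*Then there are $z\in\mathbb R^n$ and $\lambda>0$ such that*
$$\|\nabla(f-U_{z,\lambda})\|_{L^2}\le C(n,b)\,\|\Delta f+f^p\|_{\dot H^{-1}} .$$

This contains the main theorem of [CFM], Theorem 1.1. There $f$ is positive and $\int f^q=\int|\nabla f|^2\le\frac32S^n$. Sobolev's inequality then gives $\int f^q\ge S^n$, so we may take $b=\frac12$. By duality it also gives
$$\|\Delta f+f^p\|_{\dot H^{-1}}\le S^{-1}\|\Delta f+f^p\|_{L^{2n/(n+2)}},$$
and the last norm is the deficit of [CFM].

### Previous proofs

The proof in [CFM] rests on three substantial results:

1. Struwe's global compactness theorem [S];
2. the classification of positive solutions [O, GNN, CGS], which identifies Struwe's limits as bubbles;
3. the spectral gap of the linearized operator [BE].

It then chooses a closest multiple of a bubble, expands the equation around it, and estimates the multiple.

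Figalli–Glaudo [FG] and Deng–Sun–Wei [DSW] proved sharp $\dot H^{-1}$ estimates that allow several bubbles. De Nitti–König [DK] obtained explicit constants in the limit of small deficit. Ciraolo–Gatti [CG] used integral identities related to the one below to treat the $p$-Laplacian, with a non-sharp exponent. Every proof I know relies on a Struwe-type theorem and on the classification to get close to a bubble. (I cite the literature from memory.)

### What is new

The contribution is the proof, which removes this whole scheme. It never shows qualitative closeness to a bubble before proving the estimate. Its only inputs are:

- Sobolev's inequality, without the value of $S$ or the extremals;
- stereographic projection and the Newton kernel;
- calculus on the round sphere, including the eigenvalues of its Laplacian.

The complete argument is comparable in length to what remains of the proof in [CFM] once results 1–3 are granted. There is no argument by contradiction, so the constant can be traced through the proof. The classification of nonnegative finite-energy solutions below the two-bubble level comes out as the case of zero deficit.

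The techniques have classical sources. Identity (6) is Obata's [O], and its quantitative use is in the spirit of De Lellis–Topping [DT]. The partition of unity in Step 1 follows Aubin [A], and mass-bisecting planes and spheres appear in Frank–Lieb [FL]. The test function in Step 2 is of the kind used by Trudinger [T].

## 2. Notation on the sphere

Let $U=U_{0,1}$, and let
$$F(x)=\frac{(2x,\,|x|^2-1)}{1+|x|^2}\in\mathbb S^n$$
be the inverse stereographic projection. Give $\mathbb S^n$ the image under $F$ of the measure $S^{-n}U^q\,dx$. This is a constant multiple of surface measure, and unmarked integrals and the norms $\|\cdot\|_r$ refer to it. Put
$$a=\frac4{n(n-2)},\qquad L=1-a\Delta_{\mathbb S^n},\qquad \|\phi\|^2=\int\big(a|\nabla\phi|^2+\phi^2\big).$$
Let $\|\cdot\|_*$ be the dual norm, so that $\|L\phi\|_*=\|\phi\|$.

We recall the standard formulas for stereographic projection. The map $T\phi=U\cdot(\phi\circ F)$ is an isomorphism from $H^1(\mathbb S^n)$ onto $\dot H^1(\mathbb R^n)$, and
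$$-\Delta T\phi=U^p\,(L\phi)\circ F,\qquad \int_{\mathbb R^n}|\nabla T\phi|^2=S^n\|\phi\|^2,\qquad\int_{\mathbb R^n}|T\phi|^q=S^n\|\phi\|_q^q .$$
Sobolev's inequality and its dual become
$$\|\phi\|_q\le\|\phi\|,\qquad \|h\|_*\le\|h\|_{q/p}. \tag{1}$$
The Newton potential becomes
$$L^{-1}g(\xi)=c_n\int|\xi-\eta|^{2-n}g(\eta)\,d\eta,\qquad c_n>0. \tag{2}$$
This kernel is bounded below by a positive constant, and its gradient is integrable. Hölder's inequality shows that $L^{-1}:L^r\to L^\infty$ is bounded for $r>n/2$.

For $\beta=(\beta',\beta_{n+1})\in\mathbb R^{n+1}$, set
$$\ell_\beta(\xi)=\sqrt{1+|\beta|^2}+\beta\cdot\xi,\qquad W_\beta=\ell_\beta^{-\frac{n-2}2}.$$
With $\lambda=\sqrt{1+|\beta|^2}+\beta_{n+1}>0$ and $z=-\beta'/\lambda$, completing the square gives
$$(1+|x|^2)\,\ell_\beta(F(x))=\lambda^{-1}+\lambda|x-z|^2.$$
Hence $TW_\beta=U_{z,\lambda}$ is a bubble.

## 3. The bounded case

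**Lemma.** *Let $0\le g\le A$ and $\int g\ge1/A$, and put $w=L^{-1}g$. Then, for some $C=C(n,A)$,*
$$\min_{|\beta|\le C}\|w-W_\beta\|\le C\,\|g-w^p\|_2 .$$

*Proof.* By (2),
$$1/C\le w\le C,\qquad|\nabla w|\le C. \tag{3}$$
Mollifying $g$ preserves the hypotheses, and both sides of the conclusion pass to the limit. So we may assume that $g$ and $w$ are smooth.

Put $\varepsilon=\|g-w^p\|_2$, and note that $\varepsilon\le C$. The function $v=w^{-2/(n-2)}$ also satisfies bounds of the form (3). We show that it is within $C\varepsilon$ of some $\ell_\beta$. By the chain rule and (3),
$$K:=\frac{Lw}{w^p}=v^2+\frac2n\,v\Delta v-|\nabla v|^2,\qquad\|K-1\|_2\le C\varepsilon. \tag{4}$$

Let $B=\nabla^2v-\frac1n(\Delta v)\,\mathrm{Id}$ be the trace-free Hessian of $v$. On the unit sphere, $\operatorname{div}\nabla^2v=\nabla\Delta v+(n-1)\nabla v$, so
$$\operatorname{div}B=\tfrac{n-1}n\,\nabla(\Delta v+nv). \tag{5}$$
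Differentiating (4) gives $\nabla K=\frac2n\,v\,\nabla(\Delta v+nv)-2B\nabla v$. Together with (5), this yields
$$\operatorname{div}(v^{1-n}B)=\tfrac{n-1}2\,v^{-n}\,\nabla(K-1). \tag{6}$$

Write $v=\alpha+\beta\cdot\xi+\psi$, with $\psi$ orthogonal in $L^2$ to $1,\xi_1,\dots,\xi_{n+1}$. Then $\alpha>0$ and $|\beta|\le C$. Since $\nabla^2\xi_i=-\xi_i\,\mathrm{Id}$, the tensor $B$ is also the trace-free Hessian of $\psi$. In particular, $\langle B,\nabla^2\psi\rangle=|B|^2$, and (5) holds with $\psi$ in place of $v$.

The eigenvalues of $-\Delta$ occurring in $\psi$ are at least $2(n+1)$. So $\|\psi\|_2$ and $\|\nabla\psi\|_2$ are at most $\|\Delta\psi\|_2$, and integrating (5) against $\nabla\psi$ gives
$$\int|B|^2=\frac{n-1}n\int(\Delta\psi+n\psi)\,\Delta\psi\ \ge\ \frac{n-1}{2n}\,\|\Delta\psi\|_2^2 .$$
Integrating (6) against $\nabla\psi$, by parts on both sides, gives
$$\int v^{1-n}|B|^2=\frac{n-1}2\int(K-1)\operatorname{div}(v^{-n}\nabla\psi)\ \le\ C\varepsilon\,\|\Delta\psi\|_2 .$$
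Since $v^{1-n}\ge1/C$, these two estimates imply $\|\Delta\psi\|_2\le C\varepsilon$. Hence $\|\psi\|\le C\varepsilon$.

It remains to determine $\alpha$. The mean values of $(\beta\cdot\xi)^2$ and $|\nabla(\beta\cdot\xi)|^2$ are $\frac{|\beta|^2}{n+1}$ and $\frac{n|\beta|^2}{n+1}$. Averaging (4) and using orthogonality, we get
$$1+O(\varepsilon)=\operatorname{mean}\Big(v^2-\frac{n+2}n|\nabla v|^2\Big)=\alpha^2-|\beta|^2+O(\varepsilon^2).$$
As $\alpha>0$, it follows that $|\alpha-\sqrt{1+|\beta|^2}|\le C\varepsilon$, and so $\|v-\ell_\beta\|\le C\varepsilon$. Both $v$ and $\ell_\beta$ satisfy bounds of the form (3). The chain rule therefore gives $\|w-W_\beta\|\le C\|v-\ell_\beta\|\le C\varepsilon$. ∎

## 4. Proof of the Theorem

In this section, constants $C$ depend only on $n$ and $b$.

### Step 1. Bisect the mass

The statement is invariant under translations and under the dilations $f\mapsto\mu^{(n-2)/2}f(\mu\,\cdot)$. By the intermediate value theorem, we can translate $f$ so that each hyperplane $\{x_i=0\}$ bisects the measure $f^q\,dx$. We then dilate so that $\{|x|=1\}$ bisects it too.

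Write $f=Tu$ and
$$\delta=\|Lu-u^p\|_*=S^{-n/2}\|\Delta f+f^p\|_{\dot H^{-1}}.$$
Then $b\le\int u^q\le2-b$, and we must find $\beta$ with $\|u-W_\beta\|\le C\delta$. By (1),
$$\|u\|\le\|u\|_q^p+\delta\le C+\delta.$$
So for any fixed $\delta_0=\delta_0(n,b)\in(0,1]$, the choice $\beta=0$ works when $\delta>\delta_0$. We may thus assume $\delta\le\delta_0$, with $\delta_0$ to be chosen in Step 3. In particular, $\|u\|\le C$.

The map $F$ sends the $n+1$ bisecting surfaces into the equators $\{\xi_i=0\}$. Hence each hemisphere $\{\pm\xi_i>0\}$ carries $u^q$-mass at most $1-b/2$. Let $\chi$ range over the $2n+2$ functions $\max(\pm\xi_i,0)$. Almost everywhere,
$$\sum\chi^2=1,\qquad\sum\chi\nabla\chi=0,\qquad\sum|\nabla\chi|^2=n .$$
Put $\theta=(1-b/2)^{2/n}$. Hölder's inequality on each hemisphere and (1) give, for every $\phi\in H^1(\mathbb S^n)$,
$$\int u^{p-1}\phi^2=\sum\int u^{p-1}(\chi\phi)^2\le\theta\sum\|\chi\phi\|^2=\theta\|\phi\|^2+\theta an\|\phi\|_2^2. \tag{7}$$
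The assumption of less than two bubbles enters only through the inequality $\theta<1$.

### Step 2. Gain integrability

Fix $s\in(0,\frac12]$ with $s^2<1-\theta$ and $2+2s\le q$. Let $M\ge1$, and suppose that $\delta\le1/M$. Until $M$ is fixed, constants do not depend on it. Put
$$\bar u=\min(u,M),\qquad\phi=u\bar u^{s},\qquad\zeta=u\bar u^{2s}.$$
These are Lipschitz functions of $u$, so they lie in $H^1$, and $\|\zeta\|\le2M\|u\|$. Moreover,
$$u\zeta=\phi^2,\qquad\nabla u\cdot\nabla\zeta\ge(1-s^2)|\nabla\phi|^2 .$$
Indeed, $\nabla u\cdot\nabla\zeta$ equals $\frac{1+2s}{(1+s)^2}|\nabla\phi|^2$ on $\{u<M\}$, and it equals $|\nabla\phi|^2$ almost everywhere else. Testing $Lu-u^p$ with $\zeta$ and using (7), we obtain
$$(1-s^2)\|\phi\|^2\le\int u^{p-1}\phi^2+\delta\|\zeta\|\le\theta\|\phi\|^2+C\int u^{2+2s}+2\|u\| .$$
The last two terms are bounded by $C$, and $1-s^2>\theta$. Hence
$$\|u\bar u^s\|_q\le\|\phi\|\le C. \tag{8}$$

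### Step 3. Replace $u$ by a bounded function

Put
$$g=\bar u^p,\qquad w=L^{-1}g\ge0,\qquad\tau=\|u\,\mathbf 1_{\{u>M\}}\|_q .$$
Since $q/(p-1)=n/2$, we can fix $\gamma\in(p-1,p)$ so that $r=q(1+s)/\gamma$ exceeds $n/2$. By (8) and (2),
$$\tau\le CM^{-s},\qquad\|w\|_\infty\le C\|\bar u^p\|_r\le CM^{p-\gamma}\|\bar u^\gamma\|_r\le CM^{p-\gamma}.$$
As $p-\gamma<1$, we can now fix $M=M(n,b)$ so large that these bounds imply
$$\tau^{p-1}\le\tfrac14,\qquad w\le\tfrac M2 .$$
Set $\delta_0=\min(1/M,\ b^{1/q}/4)$.

On $\{u>M\}$ we have $u\le2(u-w)$, so $\tau\le2\|u-w\|$ by (1). Using (1) again,
$$\|u-w\|=\|Lu-\bar u^p\|_*\le\delta+\|u^p-\bar u^p\|_{q/p}\le\delta+\tau^p\le\delta+\tfrac12\|u-w\| .$$
Therefore
$$\|u-w\|\le2\delta. \tag{9}$$

We check the hypotheses of the Lemma. Clearly $0\le g\le M^p$. By (9), $\|w\|_q\ge b^{1/q}-2\delta\ge b^{1/q}/2$, and so
$$\int g=\int w\ge M^{-p}\int w^q\ge M^{-p}\,2^{-q}\,b .$$
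Thus the Lemma applies with $A=A(n,b)$. Since $\bar u$ and $w$ take values in $[0,M]$,
$$|g-w^p|\le pM^{p-1}|\bar u-w|\le pM^{p-1}|u-w| ,$$
and (9) gives $\|g-w^p\|_2\le C\delta$.

The Lemma now provides $\beta$ with $\|w-W_\beta\|\le C\delta$. By (9), $\|u-W_\beta\|\le C\delta$. Since $TW_\beta$ is a bubble $U_{z,\lambda}$, we conclude that
$$\|\nabla(f-U_{z,\lambda})\|_{L^2}=S^{n/2}\|u-W_\beta\|\le C\,\|\Delta f+f^p\|_{\dot H^{-1}}. \qquad ∎$$

## References

These are cited for credit and comparison. The proof invokes no result from them.

- [A] T. Aubin, J. Funct. Anal. 32 (1979).
- [BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
- [CFM] G. Ciraolo, A. Figalli, F. Maggi, *A quantitative analysis of metrics on $\mathbb R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows*, IMRN (2018).
- [CG] G. Ciraolo, M. Gatti, *On the stability of the critical $p$-Laplace equation*, preprint (2025).
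- [CGS] L. Caffarelli, B. Gidas, J. Spruck, Comm. Pure Appl. Math. 42 (1989).
- [DK] N. De Nitti, T. König, J. Funct. Anal. 285 (2023).
- [DSW] B. Deng, L. Sun, J. Wei, *Sharp quantitative estimates of Struwe's decomposition*, Duke Math. J. (2025).
- [DT] C. De Lellis, P. Topping, *Almost-Schur lemma*, Calc. Var. PDE 43 (2012).
- [FG] A. Figalli, F. Glaudo, *On the sharp stability of critical points of the Sobolev inequality*, Arch. Ration. Mech. Anal. 237 (2020).
- [FL] R. Frank, E. Lieb, *Inversion positivity and the sharp Hardy–Littlewood–Sobolev inequality*, Calc. Var. PDE 39 (2010).
- [GNN] B. Gidas, W.-M. Ni, L. Nirenberg, Comm. Math. Phys. 68 (1979).
- [O] M. Obata, J. Differential Geom. 6 (1971).
- [S] M. Struwe, Math. Z. 187 (1984).
- [T] N. Trudinger, Ann. Scuola Norm. Sup. Pisa 22 (1968).
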